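\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Well posedness of a model of self-propelled particles]{A short proof of well posedness for a kinetic model of self-propelled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global existence and uniqueness theorem of Butt\`a, Flandoli, Ottobre and Zegarlinski for a non-linear kinetic equation of Vicsek type on the circle. The solution comes from a single contraction, whose unknown is the force term rather than the density. Its positivity, which controls the denominator of the local mean velocity, follows from the fact that the force acts on phase space by area-preserving shears. The only linear equation to be solved is the force-free one, whose kernel is Gaussian. The argument covers every initial probability density with finite first moment, uses no smoothness of the interaction function, and gives uniqueness among solutions of arbitrary sign. We also recover the mean-field limit of the associated particle system.
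\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Flocks and swarms can agree on a direction of motion although each member reacts only to its neighbours. The self-propelled particles of Vicsek et al.\ \cite{VCBCS} are the standard model of this behaviour, and simulations in \cite{CBV} showed that ordering occurs even in one dimension. A kinetic counterpart of the one-dimensional model was proposed by Butt\`a, Flandoli, Ottobre and Zegarlinski \cite{BFOZ}, and studied further in \cite{BGHOP}.

Let $\T=\R/\mathbb{Z}$ and $\sigma>0$. In the model of \cite{BFOZ}, the probability density $f_t(x,v)$ on $\T\times\R$ obeys
\begin{equation}\label{nl}
\partial_t f_t=-v\,\partial_x f_t+\partial_v(vf_t)+\sigma\,\partial_{vv}f_t-\partial_v(b_{f_t}f_t)\,.
\end{equation}
The force generated by a density $g$ is $b_g(x):=G\big(j_g(x)/\rho_g(x)\big)$, where
\[
\rho_g(x):=\iint\!\dd y\,\dd w\,\varphi(x-y)\,g(y,w)\,,\qquad
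j_g(x):=\iint\!\dd y\,\dd w\,\varphi(x-y)\,w\,g(y,w)\,.
\]
Thus the interaction function $\varphi$ defines a mean velocity $j_g/\rho_g$ near $x$, and the herding function $G$ turns it into the velocity towards which a particle at $x$ relaxes.

The main theorem on \eqref{nl} is \cite[Thm.~3.6]{BFOZ}. For initial densities with weighted $L^2$ and $L^\infty$ bounds on derivatives up to order two, it gives a unique weak solution in $L^\infty(0,T;L^1(\sqrt{1+v^2}\,\dd x\,\dd v))$. The proof follows Degond \cite{Degond}. It builds a weighted variational theory, with a maximum principle, for the equation with a given force. It then bounds a sequence of approximate solutions together with their first and second derivatives, and estimates the differences of the iterates and of their gradients.

Two other methods are available for equations of this kind. One is to construct the McKean--Vlasov process \cite{Sznitman,Lacker}. To reach the theorem above, one must then prove regularity of its law and show that every weak solution is the law of such a process. The other is the Duhamel formula for the Gaussian kernel of \cite{Chandra}, used for Vlasov--Poisson--Fokker--Planck systems in \cite{VO,Bouchut}. We take the second route. The closest argument we know is that of Cesbron and Herda \cite[Sect.~2]{CH}, for a force which is linear in the density. They solve the equation with a given force by a series, and estimate $\partial_vf$ by a second iteration. They prove positivity through an $L^\infty$ bound, a mollification and an $L^2$ estimate, and finally iterate on the force. In \cite[Sect.~4.2]{DV}, positivity of mild solutions is obtained from a maximum principle for the dual equation.

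In Section~\ref{sec:2} we replace these stages by two observations. Both rely on the force being independent of $v$.
\begin{itemize}
\item[(a)] The force term is $r=-b_f\,\partial_vf$. Taking $r$ as the unknown, one contraction on a small ball gives $f$ and $\partial_vf$ together. On this ball $f$ is close to the force-free solution, so $\rho_f$ is bounded below before anything is known about the sign of $f$.
\item[(b)] To first order in $h$, the function $f+hr$ is the shear $f(x,v-hb_f(x))$, which has the same $L^1$ norm as $f$. Hence the $L^1$ norm cannot increase. Since mass is conserved, $f$ stays non-negative, and the construction can be restarted.
\end{itemize}
We therefore need no existence theory for variable coefficients, no maximum principle, no regularisation or compactness, and no estimate on $\partial_xf$ or on second derivatives.

The principles behind (b) are classical: it is a dissipativity argument in the sense of \cite{LP}, combined with the link between $L^1$ contraction and order in \cite{CT}. Our uniqueness step is the Duhamel argument used for probability measures in \cite[Prop.~4.4]{BFOZ}, extended to signed solutions. No result from these papers is assumed.

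The result is Theorem~\ref{main}. Section~\ref{sec:3}, which plays no part in its proof, deduces the mean-field limit \cite[Thm.~4.1]{BFOZ}. The Gaussian computations are collected in Appendix~\ref{AppA}.

\subsection{Notation and standing assumptions}

\begin{hypothesis}\label{hyp}
The functions $\varphi\colon\T\to\R$ and $G\colon\R\to\R$ are such that:
\begin{itemize}
\item[(1)] $\varphi$ is bounded and measurable, and $\varphi\ge\epsilon$ for some $\epsilon>0$;
\item[(2)] $G$ is Lipschitz continuous, and $K:=\|G\|_\infty<\infty$.
\end{itemize}
\end{hypothesis}

This is weaker than \cite[Hyp.~1.1]{BFOZ}, where both functions are smooth. We write $z=(x,v)$, $\omega(v)=\sqrt{1+v^2}$ and $\langle g,\psi\rangle=\int\!\dd z\,g\psi$, and we work in
\[
X:=L^1(\T\times\R;\,\omega\,\dd z)\,,\qquad \|g\|:=\langle|g|,\omega\rangle\,.
\]
The unweighted norm is $\|\cdot\|_{L^1}$. For a general $g\in X$ the function $\rho_g$ may vanish. At such points we set $b_g=0$; any other value in $[-K,K]$ would do. The time $T>0$ is arbitrary and fixed, and $C$ denotes constants depending only on $\sigma,\varphi,G,T$.

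\section{Well posedness of the kinetic equation}
\label{sec:2}

We first state what is needed about the force-free equation and prove the positivity lemma. The non-linear problem is treated in Subsection~\ref{sec:2.2}.

\subsection{The linear problem}

Let $\mathcal{A}=v\partial_x-v\partial_v+\sigma\partial_{vv}$. Given $f_0\in X$ and $F\in L^1(0,T;X)$, the weak form of $\partial_tf=\mathcal{A}^*f-\partial_vF$ with initial datum $f_0$ is
\begin{equation}\label{weak}
\int_0^T\!\dd t\,\big[\langle f_t,\partial_t\phi+\mathcal{A}\phi\rangle+\langle F_t,\partial_v\phi\rangle\big]+\langle f_0,\phi(0,\cdot)\rangle=0
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\T\times\R)$. The flow of $\dot x=v$, $\dot v=-v$ is the linear map $A_t(x,v)=(x+(1-e^{-t})v,\,e^{-t}v)$. Set
\[
U_tg:=e^t\,g\circ A_{-t}\,,\qquad a_t:=A_t(0,1)=(1-e^{-t},e^{-t})\,,\qquad
\Sigma_t:=2\sigma\int_0^t\!\dd s\,a_s\otimes a_s\,,
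\]
so that $U_t$ is the push-forward by $A_t$. Let $\gamma_t$ be the centred Gaussian density on $\R^2$ with covariance $\Sigma_t$. Viewing $g\in X$ as periodic in $x$, define $P_0g=g$ and, for $t>0$,
\begin{equation}\label{P}
P_tg:=\gamma_t*U_tg\,,\qquad P_t\partial_vg:=(a_t\cdot\nabla\gamma_t)*U_tg\,.
\end{equation}
The two definitions agree when $\partial_vg\in X$, because $U_t\partial_v=a_t\cdot\nabla U_t$. Clearly $P_t$ preserves positivity and integrals, and does not increase $\|\cdot\|_{L^1}$.

\begin{proposition}\label{free}
The operators $P_t$ form a strongly continuous semigroup on $X$ with the following properties.
\begin{itemize}
\item[(a)] For $g\in X$ and $0<t\le T$,
\begin{equation}\label{smooth}
\|P_tg\|\le C\|g\|\,,\qquad \|\partial_vP_tg\|+\|P_t\partial_vg\|\le C\,t^{-1/2}\|g\|\,.
\end{equation}
\item[(b)] A function $f\in L^1(0,T;X)$ satisfies \eqref{weak} if and only if, for a.e.\ $t$,
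\begin{equation}\label{mild}
f_t=P_tf_0-\int_0^t\!\dd s\,P_{t-s}\partial_vF_s\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
This is a direct computation, carried out in Appendix~\ref{AppA}.
\end{proof}

\begin{lemma}[Positivity]\label{pos}
Let $f_0\in X$ be a probability density and $b(t,x)$ a bounded measurable function. Suppose that $\partial_vf\in L^1(0,\tau;X)$ and that, for all $t\in[0,\tau]$,
\begin{equation}\label{source}
f_t=P_tf_0+\int_0^t\!\dd s\,P_{t-s}r_s\,,
\end{equation}
with $r=-b\,\partial_vf$. Then every $f_t$ is a probability density.
\end{lemma}

\begin{proof}
As $b$ does not depend on $v$, we have $\langle r_s,1\rangle=0$, hence $\langle f_t,1\rangle=1$. It is therefore enough to show that $\ell(t):=\|f_t\|_{L^1}\le1$. By the semigroup property,
\begin{equation}\label{onestep}
f_{t+h}=P_hf_t+\int_t^{t+h}\!\dd s\,P_{t+h-s}r_s\,.
\end{equation}
So $\ell(t)-\int_0^t\!\dd s\,\|r_s\|_{L^1}$ is non-increasing. By Lebesgue's theorem on monotone functions, $\ell'$ exists a.e.\ and $\ell(t)\le1+\int_0^t\!\dd s\,\ell'(s)$. We show that $\ell'\le0$ a.e.

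Almost every $t$ is a Lebesgue point of $s\mapsto r_s\in X$ at which $\partial_vf_t\in X$. Fix such a $t$. By \eqref{onestep} and strong continuity,
\[
f_{t+h}=P_h(f_t+hr_t)+o(h)\quad\text{in }L^1,\ \text{as }h\downarrow0\,.
\]
The shear $Q_hg(x,v):=g(x,v-hb(t,x))$ is a translation for each fixed $x$. Hence it is an isometry of $L^1$, and $Q_hg\to g$ in $L^1$ by dominated convergence in $x$. Consequently,
\[
\|Q_hf_t-f_t-hr_t\|_{L^1}\le\|b\|_\infty\int_0^h\!\dd u\,\|Q_u\partial_vf_t-\partial_vf_t\|_{L^1}=o(h)\,.
\]
We conclude that $\ell(t+h)\le\|P_hQ_hf_t\|_{L^1}+o(h)\le\ell(t)+o(h)$.
\end{proof}

\subsection{Solution of the non-linear problem}
\label{sec:2.2}

A \emph{weak solution} of \eqref{nl} is a function $f\in L^1(0,T;X)$, of any sign, which satisfies \eqref{weak} with $F_t=b_{f_t}f_t$.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp} and let $f_0\in X$ be a probability density. Then \eqref{nl} has exactly one weak solution with initial datum $f_0$. It belongs to $C([0,T];X)$, and $\partial_vf\in L^1(0,T;X)$. Every $f_t$ is a probability density, and
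\begin{equation}\label{R}
\|f_t\|\le R:=\max\{\|f_0\|,\,1+K+\sigma\}\,.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Thm.~3.6]{BFOZ}.
\begin{itemize}
\item[(i)] There, as throughout that paper, $f_0$ is a probability density. The first assumption of that theorem is $\int\!\dd z\,f_0^2\sqrt{1+v^{2m}}<\infty$ for some $m\ge8$, which gives $f_0\in X$ by the Cauchy--Schwarz inequality. The assumptions on $Df_0$ and $D^2f_0$ are not needed.
\item[(ii)] The weak formulation in \cite{BFOZ} leaves one $v$-derivative on $f$.\footnote{Its force term is printed with the opposite sign. We use the sign dictated by \eqref{nl}; in any case Hypothesis~\ref{hyp} is invariant under $G\mapsto-G$.} Our solution satisfies it, because $\partial_vf$ is integrable. Conversely, an integration by parts shows that any solution in that sense which lies in $L^\infty(0,T;X)$ is a weak solution in ours.
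\end{itemize}
\end{remark}

Apart from $|b_g|\le K$, the proof uses one estimate on the force. It requires a lower bound on only one of the two denominators.

\begin{lemma}\label{force}
Let $f,g\in X$ with $\rho_f\ge\epsilon/2$. Then, at every point of $\T$,
\[
|b_g-b_f|\le C(1+\|f\|)\big(|\rho_{g-f}|+|j_{g-f}|\big)\le C(1+\|f\|)\,\|g-f\|\,.
\]
The first inequality also holds when $g$ is a finite measure with finite first moment.
\end{lemma}

\begin{proof}
For every $u\in X$ we have $|\rho_u|,|j_u|\le\|\varphi\|_\infty\|u\|$. This gives the second inequality, and $|j_f/\rho_f|\le C\|f\|$. Where $\rho_g\ge\epsilon/4$, the first inequality follows from the Lipschitz continuity of $G$ and the identity
\[
\frac{j_g}{\rho_g}-\frac{j_f}{\rho_f}=\frac1{\rho_g}\Big(j_{g-f}-\frac{j_f}{\rho_f}\,\rho_{g-f}\Big)\,.
\]
Elsewhere $|\rho_{g-f}|\ge\epsilon/4$, so that $|b_g-b_f|\le2K\le8K\epsilon^{-1}|\rho_{g-f}|$.
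\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Constants denoted by $C_R$ may also depend on $R$.

\smallskip
$\bullet$ \emph{Step 1: the contraction.} Let $0<\tau\le T$ and $Y=L^1(0,\tau;X)$. Let $\mathcal{B}$ be the closed ball of $Y$ with centre $0$ and radius $\kappa:=\epsilon/(2\|\varphi\|_\infty)\le1/2$. For $r\in\mathcal{B}$, let $f^r\in C([0,\tau];X)$ be the right-hand side of \eqref{source}, and set
\[
(\Gamma r)_t:=-b_{f^r_t}\,\partial_vf^r_t\,.
\]
By \eqref{smooth} and Fubini's theorem, for $r,\tilde r\in\mathcal{B}$,
\begin{align*}
\sup_{t\le\tau}\|f^r_t\|+\tau^{-1/2}\|\partial_vf^r\|_Y&\le C(R+\kappa)\,,\\
\sup_{t\le\tau}\|f^r_t-f^{\tilde r}_t\|+\tau^{-1/2}\|\partial_v(f^r-f^{\tilde r})\|_Y&\le C\|r-\tilde r\|_Y\,.
\end{align*}
Since $P_tf_0$ is a probability density and $\|f^r_t-P_tf_0\|_{L^1}\le\kappa$, we also have $\rho_{f^r_t}\ge\epsilon-\kappa\|\varphi\|_\infty=\epsilon/2$. Thus Lemma~\ref{force} applies, and
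\begin{align*}
\|\Gamma r\|_Y&\le K\|\partial_vf^r\|_Y\le C_R\sqrt\tau\,,\\
\|\Gamma r-\Gamma\tilde r\|_Y&\le K\|\partial_v(f^r-f^{\tilde r})\|_Y+\sup_{t\le\tau}\|b_{f^r_t}-b_{f^{\tilde r}_t}\|_\infty\,\|\partial_vf^{\tilde r}\|_Y\\
&\le C_R\sqrt\tau\,\|r-\tilde r\|_Y\,.
\end{align*}
Choose $\tau$ so that $C_R\sqrt\tau\le\kappa$ and $T/\tau$ is an integer. Then $\Gamma$ is a contraction of $\mathcal{B}$. Let $r$ be its fixed point and $f=f^r$. Since $r=-\partial_v(b_ff)$, Proposition~\ref{free}(b) shows that $f$ is a weak solution on $[0,\tau]$.

\smallskip
$\bullet$ \emph{Step 2: continuation.} By Lemma~\ref{pos}, each $f_t$ is a probability density. In particular, the continuous function $m(t):=\|f_t\|$ equals $\langle f_t,\omega\rangle$. In \eqref{weak} take $\phi=\theta(t)\omega(v)\chi(v/n)$, where $\theta\in C_c^\infty(0,\tau)$ and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The first two $v$-derivatives of $\phi$ are bounded uniformly in $n$, so we may let $n\to\infty$ by dominated convergence. In the sense of distributions, this gives
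\[
m'=\langle f_t,(b_{f_t}-v)\,\omega'+\sigma\omega''\rangle\le1+K+\sigma-m\,,
\]
because $|\omega'|\le1$, $\omega''\le1$ and $v\omega'\ge\omega-1$. Hence \eqref{R} holds on $[0,\tau]$.

So $f_\tau$ is again a probability density of norm at most $R$, and Step 1 can be repeated from $f_\tau$ with the same $\tau$. After $T/\tau$ steps we reach time $T$. By the semigroup property, the concatenated functions satisfy \eqref{source} on $[0,T]$, with $r=-\partial_v(b_ff)$. Therefore $f$ is a weak solution with all the stated properties.

\smallskip
$\bullet$ \emph{Step 3: uniqueness.} Let $g$ be any weak solution with datum $f_0$, and let $u(t):=\|g_t-f_t\|$, an integrable function. Since $\rho_{f_t}\ge\epsilon$, Lemma~\ref{force} yields
\[
\|b_{g_t}g_t-b_{f_t}f_t\|\le Ku(t)+R\,\|b_{g_t}-b_{f_t}\|_\infty\le C_R\,u(t)\,.
\]
Subtracting the formulas \eqref{mild} for $g$ and $f$ and using \eqref{smooth}, we obtain $u(t)\le C_R\int_0^t\!\dd s\,(t-s)^{-1/2}u(s)$ for a.e.\ $t$. Hence, for every $\lambda>0$,
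\[
\int_0^T\!\dd t\,e^{-\lambda t}u(t)\le C_R\sqrt{\pi/\lambda}\int_0^T\!\dd t\,e^{-\lambda t}u(t)\,.
\]
For large $\lambda$ this forces $u=0$ a.e.
\end{proof}

\section{Particle system}
\label{sec:3}

In this section $\varphi\in C^1(\T)$. Consider $N$ particles $z^i_t=(x^i_t,v^i_t)$, with empirical measure $S^N_t=\frac1N\sum_i\delta_{z^i_t}$, moving according to
\[
\dd x^i_t=v^i_t\,\dd t\,,\qquad \dd v^i_t=\big[b_{S^N_t}(x^i_t)-v^i_t\big]\dd t+\sqrt{2\sigma}\,\dd W^i_t\,.
\]
The $W^i$ are Brownian motions, independent of each other and of the initial data. The drift is locally Lipschitz with linear growth, so there is a unique strong solution. The next statement contains \cite[Thm.~4.1]{BFOZ}, which assumes the stronger moment bound $\sup_N\E\max_i|v_0^i|^4<\infty$. The proof is the classical synchronous coupling \cite{Sznitman}, closed by Lemma~\ref{force}.

\begin{theorem}
Let $f$ be as in Theorem~\ref{main}. Suppose that $\sup_N\E\langle S^N_0,v^2\rangle<\infty$, and that $\langle S^N_0,\psi\rangle\to\langle f_0,\psi\rangle$ in probability for all $\psi\in C_c^\infty(\T\times\R)$. Then, for each $t\in[0,T]$, $S^N_t$ converges weakly to $f_t\,\dd z$ in probability.
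\end{theorem}

\begin{proof}
\textbf{Step 1.} The force $b_{f_t}(x)$ is bounded and Lipschitz in $x$, uniformly in $t$. Consider
\begin{equation}\label{sde}
\dd\bar x_t=\bar v_t\,\dd t\,,\qquad \dd\bar v_t=\big[b_{f_t}(\bar x_t)-\bar v_t\big]\dd t+\sqrt{2\sigma}\,\dd W_t\,.
\end{equation}
If $\bar z_0$ has density $f_0$, then $\bar z_t$ has a density $g_t$ by Girsanov's theorem, and its first moment is bounded on $[0,T]$. By It\^o's formula, $g$ satisfies \eqref{weak} with $F=b_fg$. Since $\|b_{f_t}(g_t-f_t)\|\le K\|g_t-f_t\|$, the argument in Step 3 of the previous proof gives $g_t=f_t$ for a.e.\ $t$. By weak continuity this holds for all $t$.

\smallskip\noindent
\textbf{Step 2.} Let $\bar z^i$ solve \eqref{sde} with initial datum $z_0^i$ and noise $W^i$, and let $\bar S^N_t$ be the empirical measure of the $\bar z^i_t$. Take a continuous $\psi$ with $|\psi|\le\omega$. Then $\Psi(z):=\E[\psi(\bar z_t)\mid\bar z_0=z]$ is continuous and $|\Psi|\le C\omega$. Given the initial data, the $\bar z^i$ are independent. So $\langle\bar S^N_t,\psi\rangle$ has conditional mean $\langle S^N_0,\Psi\rangle$ and conditional variance at most $CN^{-1}\langle S^N_0,\omega^2\rangle$. Moreover $\E|\langle S^N_0-f_0,\Psi\rangle|\to0$: cut off $\Psi$ at large $|v|$ using the moment bounds, and approximate the rest uniformly by test functions. Therefore
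\begin{equation}\label{lln}
\E\,|\langle\bar S^N_t-f_t,\psi\rangle|\to0\,,
\end{equation}
and these expectations are bounded uniformly in $N,t,\psi$. Apply this to the kernels defining $\rho$, $j$ and their $x$-derivatives. By dominated convergence in $(t,x)$ and the inequality $\|H\|_\infty\le\int_\T\!\dd x\,(|H|+|H'|)$, we get $\E\,\varepsilon_N\to0$, where
\[
\varepsilon_N:=\int_0^T\!\dd t\,\big(\|\rho_{\bar S^N_t-f_t}\|_\infty+\|j_{\bar S^N_t-f_t}\|_\infty\big)\,.
\]

\smallskip\noindent
\textbf{Step 3.} Lift the positions to $\R$ and set $D(t)=\max_i|z^i_t-\bar z^i_t|$. Then
\[
|\rho_{S^N_t-\bar S^N_t}|+|j_{S^N_t-\bar S^N_t}|\le C\langle\bar S^N_t,\omega\rangle D(t)\,.
\]
The noises cancel in $z^i-\bar z^i$. Lemma~\ref{force} with $g=S^N_s$ and the Lipschitz continuity of $b_{f_s}$ thus give $D(t)\le C_R\varepsilon_N+C_R\int_0^t\!\dd s\,\langle\bar S^N_s,\omega\rangle D(s)$. By Gronwall's lemma,
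\[
\sup_{t\le T}D(t)\le C_R\,\varepsilon_N\exp\Big(C_R\int_0^T\!\dd s\,\langle\bar S^N_s,\omega\rangle\Big)\,.
\]
The exponent has bounded expectation, so the right-hand side tends to zero in probability. With \eqref{lln}, this shows that $\langle S^N_t-f_t,\psi\rangle\to0$ in probability for every bounded Lipschitz $\psi$.
\end{proof}

\appendix

\section{Analysis of the force-free equation}
\label{AppA}

The facts in Proposition~\ref{free} are classical; compare \cite{Chandra,Bouchut,CH}. We prove them so that the paper is self-contained.

\begin{proof}[Proof of Proposition~\ref{free}]
\emph{Part (a).} For $\xi\in\R^2$, the quantity $\xi\cdot a_s$ is an affine function of $e^{-s}$. With $p=\xi\cdot a_0$ and $q=\xi\cdot a_t$, it follows that
\begin{align*}
\xi\cdot\Sigma_t\xi\ge2\sigma\int_0^t\!\dd s\,e^{-s}(\xi\cdot a_s)^2&=\frac{2\sigma}3(1-e^{-t})(p^2+pq+q^2)\\
&\ge\frac\sigma2(1-e^{-t})\max\{p^2,q^2\}\,.
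\end{align*}
As $a_0$ and $a_t$ are linearly independent, $\Sigma_t$ is invertible. For $a\in\{a_0,a_t\}$, the choice $\xi=\Sigma_t^{-1}a$ gives $a\cdot\Sigma_t^{-1}a\le C/t$. Now $a\cdot\nabla\gamma_t=-(a\cdot\Sigma_t^{-1}z)\gamma_t$, and $v$ has variance at most $\sigma$ under $\gamma_t$. By the Cauchy--Schwarz inequality,
\[
\int_{\R^2}\!\dd z\,(1+|v|)\gamma_t\le1+\sqrt\sigma\,,\qquad
\int_{\R^2}\!\dd z\,(1+|v|)\,|a\cdot\nabla\gamma_t|\le(1+\sqrt\sigma)\sqrt{C/t}\,.
\]
Since $\omega(v+w)\le(1+|v|)\,\omega(w)$, any kernel $k$ satisfies $\|k*g\|\le\|g\|\int_{\R^2}\!\dd z\,(1+|v|)|k|$. Also $\|U_tg\|\le\|g\|$ and $\partial_v=a_0\cdot\nabla$. Thus \eqref{smooth} follows from \eqref{P}.

\smallskip
\emph{The semigroup.} For $\xi\in2\pi\mathbb{Z}\times\R$, let $e^\xi_t(z)=\exp(i\xi\cdot A_{-t}z)$ and $\eta_t=\xi\cdot a_{-t}$. For fixed $t$, the $e^\xi_t$ run over all the characters of $\T\times\R$. We have $e^\xi_t\circ A_{t-s}=e^\xi_s$ and $a_{t-s}\cdot\nabla e^\xi_t=i\eta_se^\xi_t$. The formula for the characteristic function of $\gamma_{t-s}$ then gives, for $s<t$,
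\begin{equation}\label{fourier}
\begin{split}
\langle P_{t-s}g,e^\xi_t\rangle&=\exp\Big(-\sigma\int_s^t\!\dd u\,\eta_u^2\Big)\langle g,e^\xi_s\rangle\,,\\
\langle P_{t-s}\partial_vg,e^\xi_t\rangle&=-i\eta_s\langle P_{t-s}g,e^\xi_t\rangle\,.
\end{split}
\end{equation}
The first identity implies $P_{t-s}P_s=P_t$. Strong continuity holds because translations are continuous in $X$, while $U_tg\to g$ in $X$ and $\Sigma_t\to0$ as $t\downarrow0$.

\smallskip
\emph{Part (b).} Identity \eqref{weak} holds for all test functions if and only if it holds for all $\phi=\theta(t)e^\xi_t$ with $\theta\in C_c^\infty([0,T))$. In one direction, multiply by the cut-off $\chi(v/n)$ and let $n\to\infty$. In the other, Fourier inversion of $\phi(t,A_t\,\cdot)$ writes a test function as a superposition of functions $\theta_\xi(t)e^\xi_t$, with $\theta_\xi$ and $\theta_\xi'$ rapidly decreasing in $\xi$, and Fubini's theorem applies.

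Direct differentiation gives $\partial_ve^\xi_t=i\eta_te^\xi_t$ and $(\partial_t+\mathcal{A})e^\xi_t=-\sigma\eta_t^2e^\xi_t$. Hence \eqref{weak} says precisely that, for each $\xi$, the function $\langle f_t,e^\xi_t\rangle$ agrees a.e.\ with the solution of
\[
y'=-\sigma\eta_t^2\,y+i\eta_t\langle F_t,e^\xi_t\rangle\,,\qquad y(0)=\langle f_0,e^\xi_0\rangle\,.
\]
Let $\tilde f$ be the right-hand side of \eqref{mild}, which lies in $L^1(0,T;X)$ by (a). By \eqref{fourier} and variation of constants, $y(t)=\langle\tilde f_t,e^\xi_t\rangle$ for a.e.\ $t$. So \eqref{mild} implies \eqref{weak}. Conversely, if \eqref{weak} holds, then for a.e.\ $t$ we have $\langle f_t-\tilde f_t,e^\xi_t\rangle=0$ on a countable dense set of $\xi$. By continuity this holds for all $\xi$, whence $f_t=\tilde f_t$.
\end{proof}

\end{document}
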